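\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Ef}{\mathcal{E}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Ww}{\mathcal{W}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Sym}{Sym}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Secant extensions and Brill--Noether loci]
{Secant extensions and Brill--Noether loci of rank-two vector bundles}
\author{Claude}
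\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciliberto and Flamini described the general rank-two bundle of speciality $i\le 3$ on a general curve as an extension of line bundles whose quotient has minimal degree among special quotients. We give a short proof of their theorem, based on one explicit extension class and one parameter count. The first half of the argument works for every $i$ and proves their conjecture for $i\ge 4$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $C$ be a complex curve of genus $g\ge 3$ with general moduli. The (semi)stable rank-two bundles $\Ff$ of degree $d$ on $C$ with $h^1(\Ff)\ge i$ form a Brill--Noether locus of expected dimension $4g-3-ik$, where $k=d-2g+2+i$. Existence theorems obtained by degeneration, such as the one in \cite{TB}, do not say what the general bundle in this locus looks like.

Ciliberto and Flamini \cite[Thms.\,7.1, 7.5, 7.11]{CF} answered this question for $i\le3$, in the range $2g-2\le d\le 4g-4$, $(i-1)k\le g-2$. The general bundle is an extension
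\[
(*)\qquad 0\to N\to\Ff\to\omega_C(-D)\to0 ,
\]
where $D\in C^{(i-1)}$ and $N$ are general, and the extension class is general in a component of expected dimension of a degeneracy locus of the coboundary map. The quotient $\omega_C(-D)$ has minimal degree among special quotients, and it is isolated among them. They conjectured that such an isolated presentation exists also for $i\ge 4$ \cite[Conj.\,7.20]{CF}.

Their proof distinguishes cases according to the speciality and effectivity of $N$, relies on the projection technique of \cite{CF0}, and treats each $i$ separately through families of curves on $\Pp(\Ff)$. For $i=3$ it also uses a plane model of $C$ to construct correspondences between three parameter spaces. Choi, Flamini and Kim have since developed the same framework on general $\nu$-gonal curves \cite{CFK1,CFK2,CFK3}.

\bigskip

Here we prove the theorem (Theorem \ref{thm:main} and Proposition \ref{prop:top}) without these tools. Put $L=\omega_C(-D)$ and $M=\omega_C\otimes N^\vee$. An extension class is a linear form $u$ on $H^0(L\otimes M)$, and its coboundary map is the bilinear form $u(xy)$ on $H^0(L)\times H^0(M)$. Let $U$ and $V$ be the two kernels of this form, and consider the conditions:
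\begin{itemize}
\item[(a)] the multiplication $U\otimes V\to H^0(L\otimes M)$ is injective;
\item[(b)] $D$ imposes independent conditions on $V$.
\end{itemize}
Condition (a) makes both the degeneracy locus and the Brill--Noether locus smooth of the expected dimension. Condition (b) makes $(*)$ isolated. Both conditions are open, so they may be tested on an unstable bundle. We test them on a \emph{secant extension}, where $u$ is the sum of the evaluations at the points of a general divisor $\Delta$. There $U=H^0(L(-\Delta))$ and $V=H^0(M(-\Delta))$, and the verification takes a few lines.

Only $U\otimes V$ has to inject. The larger space $H^0(L)\otimes V$ used in \cite{CF} never injects when $i\ge4$. For this reason our construction needs no bound on $i$, and it proves the conjecture as well (Corollary \ref{cor:conj}); we know of no earlier proof. For $i\le 3$, a single parameter count then gives irreducibility and minimality together. The same two steps give the results of \cite{CF} on canonical determinant (Theorem \ref{thm:can}). Two side assertions in the statements of \cite{CF} are incorrect as printed, and we prove them in corrected form (cf.\ Remark \ref{rem:compare}).

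\bigskip

Several ingredients are known. Reading the coboundary as a multiplication map is classical (cf.\ \cite{BeFe}, \cite[Rem.\,5.7]{CF}), and the degeneracy loci and parameter spaces are those of \cite{CF}. Lemma \ref{lem:segre} is the argument of Lange and Narasimhan \cite{LN}, applied as in \cite{CF}. A secant extension is an elementary transformation of a sum of line bundles, and such bundles are used in the existence proofs of \cite{Me,HHN}. Petri maps are tested on split bundles in \cite{CF,CFK1}. An infinitesimal proof that a special quotient is isolated appears, for canonical determinant and four sections, in \cite{CR}.

Irreducibility of the loci is also known: see \cite{Sun,Lau} for $i=1$, \cite{TB0,TB00} for $i=2$, and \cite{Tan,TB00} or \cite{BGMN} for $i=3$. We do not use these results, but the count in \S\,\ref{S:count} follows the pattern of Teixidor's count for $i=2$. Other treatments of the case $i=1$ are in \cite{Ba,BGN}.

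\bigskip

Section \ref{S:not} fixes notation and lists the results we quote. Section \ref{S:ext} contains two lemmas on extensions, \S\,\ref{S:constr} the construction, and \S\,\ref{S:count} the parameter count. The main theorems are stated and deduced in \S\,\ref{S:main}.

\section{Notation and terminology}\label{S:not}

Throughout, $C$ is a smooth complex projective curve of genus $g\ge3$ with general moduli, and $K$ is a canonical divisor. Line bundles are often written additively. Given integers $i\ge1$ and $d\ge 2g-2$, we set
\[
t=i-1,\qquad b=4g-4-d,\qquad k=d-2g+2+i=2g-1+t-b,
\]
\[
\rho=4g-3-ik=2g-2+b-t-tk ,
\]
and we define $\epsilon\in\{0,1\}$ by $\epsilon\equiv d+g-tk \pmod 2$. We denote by $B$ the Brill--Noether scheme of \emph{stable} rank-two bundles $\Ff$ of degree $d$ with $h^1(\Ff)\ge i$. We always write $\Ef=\omega_C\otimes\Ff^\vee$, so that $\deg\Ef=b$ and $h^0(\Ef)=h^1(\Ff)$.

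The following terms are taken from \cite{CF}. A \emph{section} $\Gamma\subset\Pp(\Ff)$ corresponds to a quotient line bundle $L$ of $\Ff$. Its degree is $\delta=\deg L$, one has $\Gamma^2=2\delta-d$, and $\Gamma$ is \emph{special} if $h^1(L)>0$. The \emph{Segre invariant} $s(\Ff)$ is the minimum of $\Gamma^2$. It has the parity of $d$, and it is positive exactly when $\Ff$ is stable.

A \emph{unisecant} is a section plus some fibres, each fibre adding one to the degree; it is special if its section is. Unisecants of degree $\delta$ form a projective scheme $\Div^{1,\delta}$. A section $\Gamma$ of degree $\delta$ is \emph{linearly isolated} (li) if $\dim|\Gamma|=0$, and \emph{algebraically isolated} (ai) if $\Div^{1,\delta}$ is finite. A special section is \emph{algebraically specially isolated} (asi) if it is isolated among the special unisecants of its degree. In that case $\Ff$ is \emph{rigidly specially presented} (rsp) via $L$.

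Besides the base-point-free pencil trick, we quote the following standard results.

\smallskip
\noindent
(Q1) (cf.\ \cite[Ch.\,V]{ACGH}) The map $H^0(A)\otimes H^0(K-A)\to H^0(K)$ is injective for every line bundle $A$. Put $\rho(g,r,a)=g-(r+1)(g-a+r)$. The variety $G^r_a$ of linear series is empty if $\rho(g,r,a)<0$. Otherwise it is non-empty of dimension $\rho(g,r,a)$, and irreducible if this number is positive. The same holds for $W^r_a$ when $g-a+r\ge0$.

\smallskip
\noindent
(Q2) (cf.\ \cite{GT}) Every component of $B$ has dimension at least $\rho$. If $h^1(\Ff)=i$ and the Petri map $H^0(\Ff)\otimes H^0(\Ef)\to H^0(\Ff\otimes\Ef)$ is injective, then $B$ is smooth of dimension $\rho$ at $[\Ff]$. The same statements hold for the locus $B_K$ of stable bundles with determinant $\omega_C$ and $h^1\ge i$, with $\rho_K=3g-3-\binom{i+1}2$ in place of $\rho$ and $\Sym^2H^0(\Ff)\to H^0(\Sym^2\Ff)$ in place of the Petri map (cf.\ \cite{BeFe,Muk}).

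\smallskip
\noindent
(Q3) One has $s(\Ff)\le g$ \cite{Na}, and $s$ is lower semicontinuous in families \cite{LN}. By deformation theory, $\Div^{1,\delta}$ has dimension at least $\chi(\Oc_\Gamma(\Gamma))=\Gamma^2-g+1$ at a section $\Gamma$.

\section{Special sections and extensions}\label{S:ext}

\subsection{The coboundary as a bilinear form}
Every special line bundle has the form $L=K-D$, with $D$ effective. Put $e=\deg D$. Dualizing and twisting by $\omega_C$ interchanges the sequences
\begin{equation}\label{eq:ext}
0\to N\to\Ff\to L\to0\qquad\text{and}\qquad 0\to\Oc_C(D)\to\Ef\to M\to0 ,
\end{equation}
where $M=K-N$ has degree $b-e$. Thus the special sections $\Gamma$ of degree $2g-2-e$ are those defined by the non-zero $\sigma\in H^0(\Ef)$ whose zero divisor $D$ has degree $e$. They satisfy $\Gamma^2=b-2e$.

Assume $b>2e$, as is the case when $\Ff$ is stable. Both sequences in \eqref{eq:ext} are classified by an element $u$ of
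\[
\Ext^1(L,N)=H^1(D-M)=H^0(L+M)^\vee,\qquad\text{of dimension }\ m=b-2e+g-1 .
\]
We write $\Ff_u$, $\Ef_u$ for the two bundles. By Serre duality, both coboundary maps are given, up to sign, by the bilinear form
\[
\beta_u:H^0(L)\times H^0(M)\to\C,\qquad \beta_u(x,y)=u(xy).
\]
Its kernels $U_u\subseteq H^0(L)$ and $V_u\subseteq H^0(M)$ are therefore the images of $H^0(\Ff_u)$ and $H^0(\Ef_u)$. The corank of $H^0(L)\to H^1(N)$ is $\dim V_u$, and
\begin{equation}\label{eq:h1}
h^1(\Ff_u)=h^0(D)+\dim V_u .
\end{equation}
Let $\mu_u:U_u\otimes V_u\to H^0(L+M)$ be the multiplication map, and put $V_u(-D)=V_u\cap H^0(M-D)$.

Let $Y\subseteq C^{(e)}\times\Pic^{b-e}(C)$ be the open set where $h^0(D)=1$ and $h^0(M)$ is minimal. The spaces $\Ext^1(L,N)$ form a vector bundle $X\to Y$.

\begin{definition}[cf.\ {\cite[Defs.\,5.12, 6.13]{CF}}]
Let $\Ww_t\subseteq\Ext^1(L,N)$ be the locus where $\dim V_u\ge t$. A component of $\Ww_t$ is \emph{good} if it has the expected codimension $t(h^0(L)-h^0(M)+t)$ and $\dim V_u=t$ at its general point. Let $\Ww_t^{\rm Tot}\subseteq X$ be the union of the loci $\Ww_t$. A component of $\Ww_t^{\rm Tot}$ is a \emph{total good component} if its fibre over a general point of $Y$ is a good component.
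\end{definition}

The loci $\Ww_0$ and $\Ww_1$ are irreducible. The first is the whole space. The second is the image of the vector bundle over $\Pp H^0(M)$ whose fibre at $[y]$ is the annihilator of $y\cdot H^0(L)$.

\subsection{The Segre invariant}

\begin{lemma}[cf.\ \cite{LN}]\label{lem:segre}
Let $u$ be general in an irreducible subvariety of codimension $c$ of $\Ext^1(L,N)$. For $q\le g$, the sections $\Gamma'\ne\Gamma$ of $\Pp(\Ff_u)$ with $\Gamma'^2=q$ form a family of dimension at most $q-g+1+c$, empty if this number is negative. In particular
\[
s(\Ff_u)\ge\min\{b-2e,\ g-1-c\}.
\]
\end{lemma}

\begin{proof}
The line subbundle of $\Ef_u$ corresponding to $\Gamma'$ maps non-trivially to $M$. So it is a lifting to $\Ef_u$ of an inclusion $M(-G)\subseteq M$, where $G$ is effective of degree $h$ and $2h=q+b-2e$. Consider the exact sequence
\[
0\to H^0(D-M+G)\to\C^h\to H^1(D-M)\to H^1(D-M+G).
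\]
A lifting exists if and only if $u$ is in the kernel of the last map, and the liftings then form an affine space over the first term. Hence the pairs ($u$, lifting) depend on $h$ parameters for fixed $G$, and on at most $2h$ parameters in all. Over a general point of a variety of dimension $m-c$, the fibre has dimension at most $2h-(m-c)=q-g+1+c$.
\end{proof}

\subsection{Two infinitesimal computations}
Let $I_e(\Ef)\subseteq\Pp H^0(\Ef)\times C^{(e)}$ be the closed subscheme of pairs $([\sigma'],D')$ with $\sigma'|_{D'}=0$.

\begin{lemma}\label{lem:inf}
Assume $h^0(D)=1$, and let $\sigma\in H^0(\Ef_u)$ span $H^0(\Oc_C(D))$.

\noindent
(i) If $V_u=0$, or if $h^0(N)=0$ and $\mu_u$ is injective, then the Petri map of $\Ff_u$ is injective.

\noindent
(ii) The tangent space to $I_e(\Ef_u)$ at $([\sigma],D)$ is isomorphic to $V_u(-D)$.
\end{lemma}

\begin{proof}
Note that $V_u=H^0(\Ef_u)/\C\sigma$.

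(i) The Petri map is injective on $H^0(\Ff_u)\otimes\sigma$, which is its whole domain if $V_u=0$. In the other case $H^0(\Ff_u)=U_u$. The Petri map followed by the projection to $H^0(L+M)$ then induces $\mu_u$, so its kernel lies in $H^0(\Ff_u)\otimes\sigma$.

(ii) A tangent vector is a pair $(\sigma',\varphi)\in V_u\oplus H^0(\Oc_D(D))$ such that $\sigma'|_D$ is the image of $\varphi$ in the exact sequence
\[
0\to\Oc_D(D)\to\Ef_u|_D\to M|_D\to0 .
\]
Given $\sigma'$, such a $\varphi$ exists exactly when $\sigma'\in V_u(-D)$, and it is then unique.
\end{proof}

\section{Good components from secant extensions}\label{S:constr}

\begin{lemma}\label{lem:mult}
Assume $t\ge1$ and $tk<g$. For general $(P,G)\in\Pic^{g-1+t}(C)\times C^{(g-k)}$, the multiplication map $H^0(K-G)\otimes H^0(P)\to H^0(K-G+P)$ is injective.
\end{lemma}

\begin{proof}
For $t=1$ this is clear. For $t=2$ the kernel is $H^0(K-G-P)$ by the base-point-free pencil trick, and it vanishes because $K-G-P$ is general of degree $k-3<g$. These are the only cases needed for $i\le3$.

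For arbitrary $t$, the varieties $G^{k-1}_{g-2+k}$ and $G^{t-1}_{g-1+t}$ are irreducible by (Q1), and the complete series $|K-G|$ and $|P|$ fill open subsets of them. Injectivity is an open condition on their product, so one example suffices. Since $tk<g$, (Q1) provides a line bundle $A$ of degree $g-1+t-k$ with $h^0(A)=t$ and $h^1(A)=k$. Add $t-1$ base points to $|K-A|$ and $k$ base points to $|A|$. The resulting pair has injective multiplication, because the Petri map of $A$ is injective.
\end{proof}

\begin{theorem}\label{thm:constr}
Let $i\ge1$, $2g-2\le d\le4g-5$ and $tk+\epsilon<g$. For each $0\le e\le t$ there is a total good component of $\Ww_t^{\rm Tot}$ with the following properties, where $(D,M,u)$ denotes its general point.

\noindent
(i) $\Ff_u$ is stable, $h^1(\Ff_u)=i$, and $s(\Ff_u)\ge\min\{b-2e,\ g-tk-\epsilon\}$. For $t\ge1$ the minimum is $g-tk-\epsilon$.

\noindent
(ii) The closure $\Vv_e\subseteq B$ of the set of these bundles is a generically smooth component of $B$, of dimension $\rho$.

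\noindent
(iii) If $e=t$, then $\Ff_u$ is rsp via $\omega_C(-D)$.
\end{theorem}

\begin{proof}
For $(D,M)\in Y$ put $n=h^0(M)-t$. If $t\ge1$, then $k+t\le tk+1\le g$, so
\[
b-2e\ge b-2t=2g-1-k-t\ge g-1 .
\]
Hence $h^0(N)=h^1(M)=0$ and $n=g-e-k=h^0(L)-k\ge0$. If $t=0$, then $e=0<b$ and $n=\max\{0,b-g+1\}<g$. In both cases $0\le n\le h^0(L)$, and the expected codimension of $\Ww_t$ is $tk$.

Let $Z'\subseteq\Ww_t^{\rm Tot}$ be the open subset defined by the conditions
\begin{equation}\label{eq:open}
\dim V_u=t,\qquad \mu_u\ \text{is injective},\qquad \dim V_u(-D)=t-e .
\end{equation}

\smallskip
\noindent
{\bf Step 1}. \emph{$Z'$ is not empty.} Choose $D$, $M$ and $\Delta=p_1+\dots+p_n$ general. Trivialize $L$ and $M$ at the points $p_j$, and set
\[
u_0(z)=z(p_1)+\dots+z(p_n),\qquad z\in H^0(L+M).
\]
Then $\beta_{u_0}(x,y)=\sum x(p_j)y(p_j)$. Evaluation at $\Delta$ maps both $H^0(L)$ and $H^0(M)$ onto $\C^n$, so
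\[
U_{u_0}=H^0(K-D-\Delta),\qquad V_{u_0}=H^0(M-\Delta),\qquad \dim V_{u_0}=t .
\]
For $t=0$ nothing else is required. For $t\ge1$, the line bundle $P=M-\Delta$ has degree $g-1+t$, the divisor $D+\Delta$ has degree $g-k$, and the triple $(D,\Delta,P)$ is general. So $\mu_{u_0}$ is injective by Lemma \ref{lem:mult}, and the $e\le t$ points of $D$ impose independent conditions on $H^0(P)$.

\smallskip
\noindent
{\bf Step 2}. \emph{The good component.} The bilinear forms of rank $n$ on $H^0(L)\times H^0(M)$ form a smooth variety, whose normal space at $\beta_u$ is $(U_u\otimes V_u)^\vee$, of dimension $tk$. The linear map $v\mapsto\beta_v$, followed by the projection to this normal space, is the transpose of $\mu_u$. It is therefore surjective at every point of $Z'$. Hence $Z'\to Y$ is smooth, with fibres of dimension $m-tk$.

With $\Delta$ fixed, the formula for $u_0$ defines a section of $Z'\to Y$ over a Zariski open set. Let $Z$ be the connected component of $Z'$ containing it. The generic fibre of $Z\to Y$ is smooth and connected and has a rational point, so it is geometrically irreducible. Thus the closure of $Z$ is a total good component.

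Part (i) now follows from \eqref{eq:h1}, from Lemma \ref{lem:segre} with $c=tk$, and from $s(\Ff_u)\equiv d\pmod 2$.

\smallskip
\noindent
{\bf Step 3}. \emph{The map to $B$.} Let $\widehat Z\subseteq\Pp(X)$ be the projectivization of the stable part of $Z$, and let $\pi:\widehat Z\to B$ be the moduli map. Then
\[
\dim\widehat Z=(e+g)+(m-tk-1)=\rho+t-e .
\]
A point of $\pi^{-1}([\Ff])$ is determined by the corresponding point $([\sigma],D)$ of $I_e(\Ef)$. At such a point $I_e(\Ef)$ has dimension at most $t-e$, by \eqref{eq:open} and Lemma \ref{lem:inf}(ii). So the image of $\pi$ has dimension at least $\rho$. By Lemma \ref{lem:inf}(i) and (Q2), $B$ is smooth of dimension $\rho$ along this image. This proves (ii).

If $e=t$, then $([\sigma],D)$ is an isolated point of the projective scheme $I_t(\Ef)$. The natural morphism $I_t(\Ef)\to\Div^{1,2g-2-t}$ has every special section of that degree in its image, and it sends no other point to $\Gamma$. Since the unisecants near $\Gamma$ are sections, $\Gamma$ is asi. This proves (iii).
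\end{proof}

\begin{remark}\label{rem:same}
In \cite{CF} the locus $\Vv_e$ is denoted by $\overline{\Vv_d^{2g-2-e,1,t}}$, or by $\overline{\Vv_d^{2g-2,1}}$ if $t=0$. For $t\le1$ there is only one good component. For $t=2$, the one used in \cite{CF} is the closure of the set of those $u$ which annihilate $V\cdot H^0(L)$ for some pencil $V\subseteq H^0(M)$ with $V\otimes H^0(L)\to H^0(L+M)$ injective. This set contains $u_0$, because $h^0(L-P)=0$. As $\Ww_2$ is smooth at $u_0$, the two components agree.
\end{remark}

\section{A parameter count}\label{S:count}

In this section $i\le3$, $d\ge 2g-2$ and
\begin{equation}\label{eq:range}
d\le4g-5\ \text{ if } i=1,\qquad d\le3g-6\ \text{ if } i=2,\qquad d\le\tfrac52g-6\ \text{ if } i=3 .
\end{equation}
Then $tk\le g-2$, so Theorem \ref{thm:constr} applies. For $i=1$ we have $\rho=2g-2+b$. For $i=2$ we have $\rho=2b-3$ and $b\ge g+2$. For $i=3$ we have $\rho=3b-2g-6$, $g\ge 8$ and $b\ge\frac32g+2\ge g+6$.

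\begin{proposition}\label{prop:count}
Under these assumptions $B$ is irreducible. For $[\Ff]\in B$ general, no $[\sigma]\in\Pp H^0(\Ef)$ has a zero divisor of degree greater than $t$, and only finitely many have one of degree $t$.
\end{proposition}

\begin{proof}
{\bf Step 1}. Consider the stable bundles $\Ef$ having a line subbundle $A$ of degree $a$ with $h^0(A)\ge2$. Counting $A$, the quotient and the extension class, they depend on at most
\[
(2a-g-2)+g+(b-2a+g-2)=g+b-4<\rho
\]
parameters. So, by (Q2), there is a dense open subset $B'\subseteq B$ on which the zero divisor $D$ of every non-zero $\sigma\in H^0(\Ef)$ has $h^0(D)=1$.

\smallskip
\noindent
{\bf Step 2}. For $0\le 2e<b$, let $T_e$ parametrize the data $(D,M,V,[u])$, where $D\in C^{(e)}$ has $h^0(D)=1$, $M\in\Pic^{b-e}(C)$, $V\subseteq H^0(M)$ has dimension $t$, $u$ annihilates $V\cdot H^0(L)$, and $\Ef_u$ is stable. We claim that
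\begin{equation}\label{eq:T}
\dim T_e\le\max\{\rho+t-e,\ \rho-1\},
\end{equation}
and that $T_0$ has at most one component of dimension $\rho+t$.

Let $\kappa$ be the dimension of the kernel of $V\otimes H^0(L)\to H^0(L+M)$. For given $(D,M,V)$, the point $[u]$ varies in a projective space of dimension $m-1-t(g-e)+\kappa$.

If $t\le1$, then $\kappa=0$, and $(M,V)$ varies in $\Pic^{b-e}(C)$ for $t=0$ and in $C^{(b-e)}$ for $t=1$. So $T_e$ is empty or irreducible of dimension $\rho+t-e$.

If $t=2$, write $M=P+R$, where $R$ is the base divisor of $V$. Stratify $T_e$ by $a=\deg P\le b-e$ and $j=h^1(P)$, and put $h=h^0(P)=a-g+1+j$. The pencil trick gives $\kappa=h^0(L-P)\le j$. Counting $D$, $R$, $P$, $V$ and $[u]$ in turn, a stratum has dimension at most
\[
e+(b-e-a)+(g-hj)+2(h-2)+(b-g-2+j)=\rho+2-(b-a)-j(h-3).
\]
For $h=2$ this equals $\rho+g+3-b<\rho$. For $h\ge3$ it is at most $\rho+2-e$. It equals $\rho+2$ only if $a=b$, which forces $h>3$ and then $j=0$. On that stratum $\kappa=0$, so it is open in a projective bundle over a Grassmann bundle over an open subset of $\Pic^b(C)$. It is therefore irreducible, and the claim follows.

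\smallskip
\noindent
{\bf Step 3}. Let $T$ be the disjoint union of the $T_e$, with its map to $B$. By Step 2, $\dim T\le\rho+t$ and at most one component of $T$ has this dimension. For $[\Ff]\in B'$, every $[\sigma]\in\Pp H^0(\Ef)$ comes from a point of $T$, by \eqref{eq:h1}. Distinct $[\sigma]$ come from distinct points, since $\Ef$ is simple. So the fibres of $T$ over $B'$ have dimension at least $t$.

By (Q2), the preimage of any non-empty open subset of $B'$ then has dimension $\rho+t$. Any two such preimages meet, so $B$ is irreducible. Finally, \eqref{eq:T} gives $\dim T_e<\rho$ for $e>t$ and $\dim T_t\le\rho$, which proves the remaining assertions.
\end{proof}

\section{Presentation of the general bundle}\label{S:main}

\subsection{Speciality at most three}

\begin{theorem}\label{thm:main}
Let $i\le3$, and let $d\ge2g-2$ satisfy \eqref{eq:range}. Then $B$ is non-empty, irreducible and generically smooth of dimension $\rho$, and
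\[
B=\Vv_0=\dots=\Vv_{i-1}.
\]
The general $[\Ff]\in B$ has the following properties.

\noindent
(i) $h^1(\Ff)=i$, and $\Ff=\Ff_u$ is an extension
\[
0\to N\to\Ff\to\omega_C(-D)\to0,
\]
with $(D,N)\in C^{(i-1)}\times\Pic^{d-2g+1+i}(C)$ general and $u$ general in a good component of $\Ww_{i-1}$. For $i\le2$ this component is all of $\Ww_{i-1}$.

\noindent
(ii) The minimal degree of a special unisecant of $\Pp(\Ff)$ is $2g-1-i$. The special unisecants $\Gamma$ of this degree are sections and are finite in number. In particular they are asi, and $\Ff$ is rsp via $\omega_C(-D)$.

\noindent
(iii) One has $s(\Ff)\ge3g-4-d-\epsilon$ if $i=2$, and $s(\Ff)\ge5g-10-2d-\epsilon$ if $i=3$. In both cases $\Gamma$ is not ai, and it has minimal degree among all sections if and only if $(i,d)=(2,3g-6)$.

\noindent
(iv) Let $i=1$. Then the sequence in (i) is unique, its coboundary map is surjective, and $\Gamma$ is the only special section and the only special unisecant of degree $2g-2$. One has
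\[
s(\Ff)=\min\{4g-4-d,\ g-\epsilon\}.
\]
The section $\Gamma$ has minimal degree if and only if $d\ge3g-4$, and it is ai if and only if $d\ge3g-3$. For $d\le3g-4$, the sections of minimal degree have degree $\frac{d+g-\epsilon}2$, are li, and form a family of dimension $1-\epsilon$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:count}, $B$ is irreducible, so it equals each of the components $\Vv_e$ of Theorem \ref{thm:constr}. Taking $e=t$ gives (i) and the lower bounds on $s(\Ff)$. Part (ii) follows from (i) and the rest of Proposition \ref{prop:count}.

\smallskip
(iii) We have $\Gamma^2=b-2t\ge g$, with equality only for $(i,d)=(2,3g-6)$. By (Q3), $\Gamma$ is not ai, and it is not of minimal degree when $\Gamma^2>g$.

In the remaining case $b=g+2$. By irreducibility and semicontinuity, it suffices to find one bundle $\Ef$ of degree $b$ with $h^0(\Ef)\ge2$ and $s(\Ef)=g$. Choose $b$ general points $(p_j,\lambda_j)\in C\times\Pp^1$. Let $\Ef^\vee\subset\Oc_C^{\oplus2}$ consist of the local sections whose value at each $p_j$ lies on the line $\lambda_j$. A line subbundle of $\Ef^\vee$ corresponds to a map $f:C\to\Pp^1$, of degree $a$ say. Its section has self-intersection $b+2a-2\nu$, where $\nu$ is the number of $j$ with $f(p_j)=\lambda_j$. If $a=0$, then $\nu\le1$. If $a>0$, then $f$ depends on at most $2a-g+1$ parameters by (Q1), so $\nu\le\min\{b,\,2a-g+1\}$. In both cases the self-intersection is at least $g-1$, hence at least $g$ by parity.

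\smallskip
(iv) The space $H^0(\Ef)$ is spanned by one nowhere vanishing element, which gives the first sentence. We have $s(\Ff)\le\Gamma^2=b$, and $s(\Ff)\le g-\epsilon$ by (Q3) and parity. So the lower bound $\min\{b,g-\epsilon\}$ is attained, and $\Gamma$ has minimal degree if and only if $b\le g$.

Unisecants of minimal degree are sections. If $b\le g-1$, Lemma \ref{lem:segre} with $c=0$ therefore shows that $\Gamma$ is ai. If $b\ge g$, then $\Gamma$ is not ai by (Q3), and $s(\Ff)=g-\epsilon$. The family of minimal sections then has dimension at most $1-\epsilon$ by Lemma \ref{lem:segre}, and at least $1-\epsilon$ by (Q3).

Finally, let $N'\subset\Ff$ be a line subbundle of maximal degree. No non-zero element of $H^0(\Ff\otimes N'^\vee)$ has a zero. Two independent ones would give $\Ff\cong N'\oplus N'$, against stability. So the minimal sections are li.
\end{proof}

For $i=1$, the statement in \cite{CF} also includes the degree $4g-4$, where no special bundle is stable.

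\begin{proposition}\label{prop:top}
The locus of classes of special semistable bundles of degree $4g-4$ is irreducible and generically smooth of dimension $g$. Its general point is represented by a non-split extension $\Ff$ of $\omega_C$ by a general $N\in\Pic^{2g-2}(C)$. This bundle has $h^1(\Ff)=1$, $s(\Ff)=0$ and surjective coboundary map. The corresponding section is the only special section and the only unisecant of degree $2g-2$.
\end{proposition}

\begin{proof}
Here $\Ef$ is semistable of degree $0$, so a non-zero $\sigma\in H^0(\Ef)$ has no zeros. Thus $\Ef$ is an extension of some $M\in\Pic^0(C)$ by $\Oc_C$. Every such extension is semistable and S-equivalent to $\Oc_C\oplus M$, so the locus is the injective image of $\Pic^0(C)$.

If $M\not\cong\Oc_C$, then $h^1(N)=0$ and $h^0(\Ef)=1$. The Petri map is then injective. Hence the determinantal scheme in the Quot scheme is smooth over such $M$, and its image in the moduli space is generically reduced. A second line subbundle of degree $0$ of $\Ef$ would map isomorphically to $M$ and split the extension.
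\end{proof}

\begin{remark}\label{rem:compare}
Theorem \ref{thm:main} and Proposition \ref{prop:top} contain \cite[Thms.\,7.1, 7.5, 7.11]{CF}, with two corrections.

\noindent
(1) Part (vi) of \cite[Thm.\,7.1]{CF} says that $\Ff$ is rigidly presented, i.e.\ that $\Gamma$ is ai, for all $d$. For $d\le3g-4$ this contradicts parts (iv) and (v) of the same theorem, and it must be read as ``rsp''.

\noindent
(2) Part (iii) of \cite[Thm.\,7.5]{CF} says that $\Gamma$ is never of minimal degree when $i=2$. By Theorem \ref{thm:main}(iii), this fails exactly for $d=3g-6$.

The uniqueness assertions of \cite{CF} for $i=2,3$ follow from the irreducibility of $B$, for which that paper refers to \cite{Tan,TB0,TB00}.
\end{remark}

\subsection{Canonical determinant}
The symmetric version of the argument gives \cite[Thms.\,7.3, 7.10, 7.19]{CF}.

\begin{theorem}\label{thm:can}
Let $i\le3$, with $g\ge4$ if $i=3$. Then $B_K$ has a generically smooth component of dimension $\rho_K$, whose general point is an extension
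\[
0\to\Oc_C(D)\to\Ff_u\to\omega_C(-D)\to0 .
\]
Here $D\in C^{(i-1)}$ is general, and $u$ is general in a component of $\Ww_{i-1}$ of codimension $\binom i2$. If $i=1$, then $s(\Ff_u)=g-\epsilon$. If $i=2$, then $B_K$ is irreducible.
\end{theorem}

\begin{proof}
Follow the proof of Theorem \ref{thm:constr} with $e=t$ and $M=L$, so that only $D$ varies and $m=3g-3-2t$. The form $\beta_u$ is now symmetric, and the normal space in Step 2 is $(\Sym^2V_u)^\vee$, of dimension $c=\binom i2$.

Since $t\le2$, every element of $\Sym^2V_u$ is a product, so $\Sym^2V_u\to H^0(2L)$ is injective. This replaces the injectivity of $\mu_u$. It also shows that the kernel of the symmetric Petri map lies in $\sigma\cdot H^0(\Ff_u)$, and so is zero. In Step 1 take $n=g-2t$. Then $V_{u_0}=H^0(K-D-\Delta)$ has dimension $t$, and $V_{u_0}(-D)=H^0(K-2D-\Delta)=0$ because the points are general. We obtain a family of classes $[u]$ of dimension $t+m-c-1=\rho_K$.

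Lemma \ref{lem:segre} gives $s(\Ff_u)\ge\min\{2g-2-2t,\ g-1-c\}$. For $t=0$ this yields $s(\Ff_u)=g-\epsilon$, by (Q3) and parity. It proves stability except when $(g,t)=(4,2)$. In that case $\beta_u=0$, and $|L|$ is a base-point-free pencil of degree $4$. A destabilizing subbundle would be $L(-G)$ with $\deg G\le1$, so $u$ would be a multiple of the evaluation at a point. Then $\beta_u=0$ forces $u=0$. So the general $\Ff_u$ is always stable, and Step 3 gives the component.

For $i=2$, fix the determinant in the proof of Proposition \ref{prop:count}. The count in Step 1 becomes $2g-6<\rho_K$. In Step 2, $V$ varies in $\Pp H^0(L)$, so $T_e$ is empty or irreducible of dimension
\[
e+(g-e-1)+(2g-4-e)=\rho_K+1-e .
\]
Step 3 is unchanged.
\end{proof}

\subsection{The conjecture for $i\ge4$}
The following statement is \cite[Conj.\,7.20]{CF}.

\begin{corollary}\label{cor:conj}
Let $i\ge4$ and $2g-2\le d<2g-2-i+\frac{g-\epsilon}{i-1}$. Then $B$ has a component of dimension $\rho$ whose general point $[\Ff]$ satisfies $h^1(\Ff)=i$ and $s(\Ff)\ge g-(i-1)k-\epsilon>0$, and is rsp as
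\[
0\to N\to\Ff\to\omega_C(-D)\to0 .
\]
Here $(D,N)\in C^{(i-1)}\times\Pic^{d-2g+1+i}(C)$ is general, and the extension class is general in a good component of $\Ww_{i-1}$.
\end{corollary}

\begin{proof}
The upper bound on $d$ says that $tk+\epsilon<g$, and it implies $d\le 4g-5$. Apply Theorem \ref{thm:constr} with $e=t$.
\end{proof}

This component is also generically smooth. For $i\ge4$ we do not claim that $B$ is irreducible, nor that $\omega_C(-D)$ has minimal degree among special quotients; the conjecture asserts neither.

\end{document}
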